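# Exact and adaptive inference for VARMA models without a variance condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimality theory for vector autoregressive-moving average (VARMA) models with unspecified innovation density rests on local asymptotic normality, hence on finite variance. We remove this restriction. Assume only that the innovation density is positive, with finite Fisher information and a logarithmic moment. We construct an estimated likelihood which, once normalized, is asymptotically equivalent in total variation to the posterior of a statistician who knows the density up to translation. Neither symmetry nor regular variation is required, and there need not be any deterministic rate of convergence. From this likelihood we derive tests and confidence regions for arbitrary linear restrictions. Their level is guaranteed at every sample size and under every innovation distribution, and they agree asymptotically with the posterior tests and credible regions based on the true density. For a simple null hypothesis, the estimated likelihood attains the power envelope of all distribution-free tests. Under infinite variance, that envelope can lie strictly below the parametric one.

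*Key words and phrases.* VARMA models, infinite variance, adaptive estimation, permutation tests, nuisance parameters.

## 1. Introduction.

1.1. *Validity and optimality under heavy tails.* Hallin and Paindaveine (2004) sought VARMA procedures with three properties: validity whatever the tails of the innovations, no asymptotic loss relative to procedures based on the true density, and applicability to general linear restrictions. They obtained rank tests for a fully specified model with elliptical innovations. These tests are valid without moments, but their optimality requires a finite variance. The authors also regarded some loss of heavy-tail validity as unavoidable once nuisance coefficients have to be estimated.

Center-outward ranks have since removed ellipticity [Hallin, La Vecchia and Liu (2022, 2023), Hallin and Liu (2022), Hallin, Werker and Zhou (2026)]. That theory still relies on local asymptotic normality (LAN), and its tests with estimated coefficients are valid only asymptotically. The theory of adaptive estimation [Kreiss (1987), Drost, Klaassen and Werker (1997)] also needs a finite variance.

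Under regularly varying tails with index $\gamma<2$, LAN fails, because a bounded number of observations carry a fixed share of the information. Up to slowly varying factors, the rate $n^{1/\gamma}$ is reached by least squares [Davis and Resnick (1986)] and by $M$-estimators [Davis, Knight and Liu (1992), Davis (1996)]. Andrews, Calder and Davis (2009) treat maximum likelihood for stable innovations. The limit laws are intractable, and inference relies on asymptotically valid resampling [Davis and Wu (1997), Cavaliere, Georgiev and Taylor (2016)], or on downweighting, which reduces the rate to $n^{1/2}$ [Ling (2005)]. To our knowledge, no adaptivity theorem is available in this setting, even for a scalar stationary AR(1) model.

1.2. *Results and methods.* We obtain three results.

(a) The innovation density can be unknown at no asymptotic cost, whether or not the variance is finite (Proposition 1).

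(b) Any linear restriction can be tested with guaranteed finite-sample level, again at no asymptotic cost relative to the known-density posterior test (Proposition 2). We know of no earlier result of this kind for VARMA models, even with finite variance.

(c) For a simple null hypothesis, the power envelope of distribution-free tests is attained adaptively. Under infinite variance it can be strictly below the Neyman–Pearson envelope, so that no notion of distribution-free ranks can reach the latter (Proposition 3).

The closest precedent for (a) is Koul and Pflug (1990), who built weakly adaptive Pitman-type estimators in another non-LAN model, the explosive scalar autoregression. Ho and Lee (2008) use an estimated density for conditional inference in regression.

Several devices are borrowed. Smoothing the density goes back to Stone (1975). Adding noise, so that the smoothed density becomes the true one, appears in Gupta, Lee, Price and Valiant (2022). Maximizing a $p$-value over a preliminary confidence set is due to Dufour (1990) and Berger and Boos (1994), and depth-based $p$-values to Liu and Singh (1997).

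The main difficulty is that, without regular variation, there may be no limit experiment to work in. Three arguments take its place. Permutation inequalities show that the estimated likelihood is stable under perturbations. A prior that depends on the innovations yields both tightness and the calibration of the permutation tests. Finally, the random normalization is shown to be determined, up to constants, by a bounded number of innovations.

1.3. *Outline of the paper.* Section 2 states the assumptions, and Section 3 introduces random local neighborhoods. The estimated likelihood is constructed in Section 4. Results (a) and (b) are in Section 5, and (c) is in Section 6. All proofs are given in the Appendix.

## 2. Notation and main assumptions.

We observe $X_1,\dots,X_n\in\mathbb R^k$, $n\ge2$, generated by

$$A_\theta(L)X_t=B_\theta(L)\varepsilon_t,\qquad A_\theta(L)=I-\sum_{i=1}^{p_1}A_iL^i,\quad B_\theta(L)=I+\sum_{i=1}^{q_1}B_iL^i. \tag{1}$$

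The $\varepsilon_t$ are i.i.d., all sequences are zero for $t\le0$, and the coefficients are affine functions of $\theta\in\Theta\subset\mathbb R^d$. Put $\Psi_\theta:=A_\theta^{-1}B_\theta$. The residuals are $Z(\theta):=\Psi_\theta^{-1}X$, and $\theta_0$ denotes the true value.

**Assumption (A).** The set $\Theta$ is open and bounded. For every $\theta\in\bar\Theta$, the polynomials $\det A_\theta$ and $\det B_\theta$ have no zero in the closed unit disk, and the linear map $u\mapsto F_\theta(u):=A_{\theta+u}\Psi_\theta-B_{\theta+u}$ is injective.

The last condition is identifiability. It is automatic for VAR models parametrized by their coefficients, so tests of VAR order are covered. For VARMA coefficients it holds when $A_\theta,B_\theta$ are left coprime and $(A_{p_1},B_{q_1})$ has rank $k$ [Hannan (1969)].

The next assumption is needed for optimality only.

**Assumption (B).** The innovations have a density $f>0$ such that $f^{1/2}\in W^{1,2}(\mathbb R^k)$ and $\mathrm E\log(1+|\varepsilon_1|)<\infty$.

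The Sobolev condition says that the Fisher information for location is finite. The logarithmic moment is already needed for a nontrivial scalar AR(1) equation to have a stationary solution.

We write $|\cdot|$ for Euclidean, Frobenius and Hilbert norms. For a sequence $z=(z_1,\dots,z_n)$, let $\|z\|^2:=\sum_t|z_t|^2$, with inner product $\langle\cdot,\cdot\rangle$. Its mean is $\bar z$, and $z^\circ:=z-\bar z$. For a matrix power series $H$, put

$$|H|_2:=\Big(\sum_j|H_j|^2\Big)^{1/2},\qquad |H|_\rho:=\sum_j\rho^j|H_j|.$$

We fix $\rho>1$ such that $A_\theta^{\pm1}$, $B_\theta^{\pm1}$ and $(\det A_\theta)^{\pm1}$ have bounded norm $|\cdot|_\rho$ over $\bar\Theta$.

The symbols $\mathrm E^*$ and $\mathrm P^*$ denote averaging over the $n!$ simultaneous permutations of all sequences involved. Constants $c,C$ may change from line to line. Suprema and selections over $\theta$ are taken to be universally measurable.

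## 3. Random local neighborhoods.

The series $D_\theta(u):=B_{\theta+u}^{-1}F_\theta(u)$ has no constant term, and

$$Z(\theta+u)=Z(\theta)+D_\theta(u)Z(\theta). \tag{2}$$

A change of parameter thus shifts each residual by a function of the past. We measure this shift with

$$V(z):=nI+\sum_tz_tz_t^\top,\qquad |u|_{\theta,z}:=|F_\theta(u)V(z)^{1/2}|_2,\qquad |u|_n:=|u|_{\theta_0,\varepsilon}.$$

These are Euclidean norms in $u$, and they are invariant under permutations of $z$. Under finite variance, $|u|_n$ is of order $n^{1/2}|u|$. Under nondegenerate $\gamma$-stable innovations it is of order $n^{1/\gamma}|u|$. In general its order depends on the direction of $u$ and on the sample.

For any matrix $M$, the triangle inequality gives

$$\big||MV(z')^{1/2}|-|MV(z)^{1/2}|\big|\le|M|\,\|z'-z\|\le n^{-1/2}\|z'-z\|\,|MV(z)^{1/2}|. \tag{3}$$

**Lemma 1.** *Let Assumption (A) hold and write $V=V(z)$. The following hold with constants depending only on the model, whenever the parameter values involved are in $\bar\Theta$.*

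(i) *$|u|_{\theta,z}\ge c\sqrt n|u|$. Moreover $|u|_{\theta,z}$, $|D_\theta(u)V^{1/2}|_2$ and $|D_\theta(u)V^{1/2}|_\rho$ are within constant factors of one another.*

(ii) *If $z'=z+D_\theta(u)z$, then $|u|_{\theta+u,z'}\le C|u|_{\theta,z}$.*

(iii) *$|(D_{\theta+v}(u)-D_\theta(u))V^{1/2}|_\rho+\big||u|_{\theta+v,z}-|u|_{\theta,z}\big|\le Cn^{-1/2}|u|_{\theta,z}|v|_{\theta,z}$.*

Define $e_t(z)\ge0$ by $e_t(z)^2:=n^{-1}+\sum_{j\ge1}\rho^{-j}|V(z)^{-1/2}z_{t-j}|^2$. Since $\|V(z)^{-1/2}z\|^2\le k$, Lemma 1 gives

$$\|e(z)\|\le C,\qquad |(D_\theta(u)z)_t|+|(D_\theta(u)z)^\circ_t|\le C|u|_{\theta,z}\,e_t(z). \tag{4}$$

The following inequalities take the place of moment assumptions.

**Lemma 2.** *Let $\xi$ be a sequence in a Hilbert space, let $x,y,z$ be vector sequences, and let $\omega$ be a nonnegative sequence. For $i,j\ge1$, with sums over any fixed subset of $\{1,\dots,n\}$,*

$$\mathrm E^*\Big|\sum_t\xi^\circ_t\otimes y_{t-j}\Big|\le\frac{5\|\xi\|\|y\|}{\sqrt n},\qquad \mathrm E^*\Big|\sum_t\xi^\circ_t\otimes x_{t-i}\otimes y_{t-j}\Big|\le\frac{5\|\xi\|\|y\|}{\sqrt n}\max_t|x_t|,$$

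*and $\mathrm E^*\sum_t\omega_te_t(z)^2\le C\bar\omega$.*

Since $|H_j|\le\rho^{-j}|H|_\rho$, summing over lags gives bounds that are uniform over filters without constant term. For instance,

$$\mathrm E^*\sup_{|H|_\rho\le1}|\langle\xi^\circ,Hy\rangle|\le Cn^{-1/2}\|\xi\|\|y\|.$$

## 4. An estimated likelihood.

4.1. *A preliminary confidence region.* For $T>0$, let $\psi_T(x):=x\min(1,T/|x|)$ be Huber's score. Let $m(z)$ be the lexicographically smallest solution of $\sum_t\psi_T(z_t-m)=0$, and put $\psi_t(z):=\psi_T(z_t-m(z))$. Define

$$\sigma(z):=\frac{\|\psi(z)\|}{\sqrt n},\qquad \beta(z):=\Big(\frac{\sigma(z)}T\Big)^{1/2},\qquad Q(z):=\sum_{j\ge1}j^{-2}\Big|\sum_t\psi_t(z)z_{t-j}^\top V(z)^{-1/2}\Big|.$$

Thus $Q$ is a portmanteau statistic. Lemma 2 and Markov's inequality give

$$\mathrm E^*Q(z)\le9\sqrt k\,\sigma(z),\qquad \mathrm P^*\{Q(z)>9\sqrt k\,T\beta(z)\}\le\beta(z). \tag{5}$$

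The preliminary region is

$$\mathcal C_n:=\{\theta\in\Theta:Q(Z(\theta))\le9\sqrt k\,T\beta(Z(\theta))\}.$$

**Lemma 3.** *Let Assumptions (A) and (B) hold.*

(i) *Let $z$ be exchangeable, with $\|z-\mu-\varepsilon\|=o_{\rm P}(\sqrt n)$ for some uniformly bounded random vector $\mu$. There is a constant $C_1$ and, for each $\eta>0$, a constant $T_0$ with the following property. For any thresholds $T\ge T_0$ and all large $n$, with probability at least $1-\eta$, we have $Q(z)\le\eta T$ and*

$$\min\{T,\ |u|_{\theta,z}+\sqrt n|m(z')-m(z)|\}\le C_1\{Q(z)+Q(z')\}$$

*simultaneously for all $\theta,\theta+u\in\bar\Theta$, where $z'=z+D_\theta(u)z$.*

(ii) *If $T\to\infty$, then $\sup_{\theta\in\Theta}\beta(Z(\theta))=o_{\rm P}(1)$, $\mathrm P(\theta_0\in\mathcal C_n)\to1$, and $\sup_{\theta\in\mathcal C_n}|\theta-\theta_0|_n=o_{\rm P}(T)$.*

4.2. *Perturbed residuals.* Fix positive sequences $a\to0$, $b\to0$ and $T\to\infty$ such that, for every $M$,

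$$a^{-M}=o(n),\qquad b^{-M}=o(\log(1/a)),\qquad T^Mb\to0. \tag{6}$$

For large $n$ one may take $a=e^{-\sqrt{\log n}}$, $b=1/\log\log n$ and $T=\log(1/b)$.

Let $\kappa$ be the density of $k$ independent standard logistic variables, and $\kappa_b:=b^{-k}\kappa(\cdot/b)$. Draw $N_1,\dots,N_n$ from $\kappa$, independently of one another and of the data. Put

$$\hat\ell_z(x):=\log\Big(a+\frac1n\sum_t\kappa_b(x-z_t)\Big),$$

$$\Lambda(u;\tilde\ell,\theta,x,z):=\sum_t\big[\tilde\ell\big(x_t+(D_\theta(u)z)^\circ_t\big)-\tilde\ell(x_t)\big].$$

The estimated log-likelihood ratio of $\theta+u$ against $\theta$, given residuals $z$ at $\theta$, is

$$\hat\Lambda_{\theta,z,N}(u):=\Lambda(u;\hat\ell_z,\theta,z+bN,z).$$

Let $\hat\Pi_{\theta,z,N}$ be the law of $\theta+u$ when $u$ has density proportional to $\exp\hat\Lambda_{\theta,z,N}(u)$ on $\{u:\theta+u\in\Theta,\ |u|_{\theta,z}\le T\}$. Finally, choose any $\tilde\theta\in\mathcal C_n$ (any point of $\Theta$ if $\mathcal C_n$ is empty) and set

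$$\hat\Pi:=\hat\Pi_{\tilde\theta,Z(\tilde\theta),N}.$$

Nothing in this construction depends on $f$.

## 5. Optimal procedures.

5.1. *Adaptive estimation.* Our benchmark is a statistician who knows $f$ up to a translation $\mu$, and whose likelihood is

$$\prod_tf(Z_t(\theta)-\mu). \tag{7}$$

The translation must be left free, since a known nonzero innovation mean would itself be informative about $\theta$. Outside LAN there is in general no central sequence, so, in the spirit of Pitman (1939), we aim at the whole normalized likelihood.

Let $\Pi_{f,K}$ be the $\theta$-marginal of (7), normalized over $\{|\theta-\theta_0|_n^2+n|\mu|^2\le K^2\}$. For a probability density $w$ on $\Theta\times\mathbb R^k$, let $\Pi_{f,w}$ be the posterior law of $\theta$ under the prior $w$.

**Proposition 1.** *Let Assumptions (A) and (B) hold. For every $\theta_0\in\Theta$:*

(i) *$\hat\Pi\{|\theta-\theta_0|_n>K_n\}=o_{\rm P}(1)$ whenever $K_n\to\infty$;*

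(ii) *$\lim_{K\to\infty}\limsup_{n\to\infty}\mathrm E_{\theta_0,f}\|\hat\Pi-\Pi_{f,K}\|_{\rm TV}=0$.*

*Moreover, for every prior density $w$:*

(iii) *$\displaystyle\int\mathrm E_{\theta,f(\cdot-\mu)}\|\hat\Pi-\Pi_{f,w}\|_{\rm TV}\,w(\theta,\mu)\,d\theta\,d\mu\to0$.*

Consider any sequence of decision problems about $\theta$ with losses in $[0,1]$, scaled with $n$ in any way. Expected losses under $\hat\Pi$ and $\Pi_{f,w}$ differ by at most the total variation distance. Hence a rule that minimizes the $\hat\Pi$-expected loss, up to $1/n$, comes within $o(1)$ of the known-$f$ Bayes risk, *for all $f$ and $w$ at once*. In particular, no rule based on $f$ has asymptotically smaller average risk over any bounded set of values of $(\theta,\mu)$ of positive measure.

5.2. *Exact tests of linear restrictions.* Let $R$ be an $r\times d$ matrix of rank $r$, and consider the hypothesis $R\theta=\tau$. For an absolutely continuous law $\Pi$ on $\mathbb R^d$, define the halfspace depth and the associated $p$-value by

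$$\mathrm{dep}_\Pi(\tau):=\inf_{|c|=1}\Pi\{c^\top R\theta\le c^\top\tau\},\qquad p(\Pi,\tau):=\Pi\{\mathrm{dep}_\Pi(R\theta)\le\mathrm{dep}_\Pi(\tau)\}.$$

The set $\{\tau:p(\Pi,\tau)>\alpha\}$ is an affine-equivariant convex credible region. For $r=1$ it is the equal-tailed interval. For Gaussian $\Pi$, $p(\Pi,\tau)$ is the Wald $p$-value, so in a Gaussian shift experiment it yields the most stringent test.

Put $S(\theta,z,N):=p(\hat\Pi_{\theta,z,N},R\theta)$. Let $p^*(\theta)$ be the fraction of the permutations of the pairs $(Z_t(\theta),N_t)$ for which $S$ is at most its observed value. Define

$$\hat p(\tau):=\max\Big\{p(\hat\Pi,\tau),\ \sup_{\theta\in\Theta:\,R\theta=\tau}\big[\beta(Z(\theta))+p^*(\theta)\mathbf 1\{\theta\in\mathcal C_n\}\big]\Big\},$$

with $\sup\emptyset=0$. The test rejects when $\hat p(\tau)\le\alpha$. The corresponding confidence region is $\{\tau:\hat p(\tau)>\alpha\}$.

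**Proposition 2.** *Let Assumption (A) hold.*

(i) *For every $n$, every $\theta_0\in\Theta$, every $\alpha\in(0,1)$ and every innovation distribution,*

$$\mathrm P\{\hat p(R\theta_0)\le\alpha\}\le\alpha.$$

(ii) *Under Assumption (B), $\hat p(R\theta_0)$ is asymptotically uniform, and*

$$\sup_\tau|\hat p(\tau)-p(\hat\Pi,\tau)|=o_{\rm P}(1).$$

*Parts (ii) and (iii) of Proposition 1 remain true with $\|\hat\Pi-\Pi\|_{\rm TV}$ replaced by $\sup_\tau|\hat p(\tau)-p(\Pi,\tau)|$, for $\Pi=\Pi_{f,K}$ and $\Pi=\Pi_{f,w}$ respectively.*

Since (ii) is uniform in $\tau$, it covers true hypotheses as well as hypotheses that are false by any amount. It is an asymptotic statement, pointwise in $f$. We do not address computation or the practical choice of the sequences in (6).

## 6. Asymptotic performance: power envelopes.

Call a test of $\theta=\theta_0$ *distribution-free* of size $\alpha$ if its null rejection probability is $\alpha$ under every innovation density. Size-$\alpha$ permutation tests and center-outward rank tests are of this type.

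**Proposition 3.** *Let Assumptions (A) and (B) hold.*

(i) *Let $u_n$ be deterministic, with $|u_n|_n=O_{\rm P}(1)$. Consider the size-$\alpha$ permutation test that rejects for large $\hat\Lambda_{\theta_0,Z(\theta_0),N}(u_n)$. Its power at $(\theta_0+u_n,f)$ is within $o(1)$ of the largest power of any distribution-free test of size $\alpha$.*

(ii) *Suppose that $\mathrm P(|\varepsilon_1|>x)$ is regularly varying with index $-\gamma$, $0<\gamma<2$, and let $n\mathrm P(|\varepsilon_1|>c_n)=1$. Test white noise against $X_t=c_n^{-1}X_{t-1}+\varepsilon_t$. There is $\alpha_0>0$ such that, for each $\alpha\in(0,\alpha_0)$ and all large $n$, the power of the known-$f$ Neyman–Pearson test exceeds that of every distribution-free test of size $\alpha$ by a positive constant.*

Thus the form of optimality obtained by Hallin and Paindaveine (2004), in which a distribution-free test matches the unconditional parametric bound, cannot be carried over to infinite variance in general. The reason is the phenomenon described by Cox (1958). The largest innovations determine the precision of the experiment, and the Neyman–Pearson test lets its conditional size vary with that precision. A distribution-free test cannot do so. This is why Proposition 2 takes the known-density posterior as its benchmark.

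# APPENDIX

## A.1. Proofs of Lemmas 1–3.

**Proof of Lemma 1.** The first inequality follows from $V\succeq nI$, injectivity and compactness. The series $(\det A_\theta)F_\theta(u)V^{1/2}$ is a polynomial of bounded degree, so its norms $|\cdot|_2$ and $|\cdot|_\rho$ are comparable. Left multiplication by $(\det A_\theta)^{\pm1}$ or $B_{\theta+u}^{\pm1}$ is bounded for both norms. This proves (i).

For (ii), use $D_{\theta+u}(-u)=-\Psi_\theta^{-1}\Psi_{\theta+u}D_\theta(u)$, the first inequality in (3), and $\|z'-z\|\le C|u|_{\theta,z}$.

Part (iii) follows from (i), from $|B_{\theta+u+v}^{-1}-B_{\theta+u}^{-1}|_\rho\le C|v|$, and from

$$F_{\theta+v}(u)-F_\theta(u)=-(A_{\theta+u}-A_\theta)A_{\theta+v}^{-1}F_\theta(v).\qquad\square$$

**Proof of Lemma 2.** Let $\Phi_t$ be the factor multiplying $\xi_t^\circ$, set to zero for omitted terms. Color $1,\dots,n$ successively with three colors, so that $t$ differs in color from $t-i$ and $t-j$. Take a color class $J$, and let $\xi_J$ be the mean of $\xi^\circ$ over $J$.

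Given the entries outside $J$, the $\Phi_t$ with $t\in J$ are fixed. The conditional second moment of $\sum_J(\xi_t^\circ-\xi_J)\otimes\Phi_t$ is zero if $\#J=1$, and otherwise at most

$$\Big[\frac1{\#J-1}\sum_J|\xi_t^\circ-\xi_J|^2\Big]\sum_J|\Phi_t|^2.$$

The bracket has mean at most $2\|\xi\|^2/n$. Also $|\xi_J\otimes\sum_J\Phi_t|^2\le\#J\,|\xi_J|^2\sum_J|\Phi_t|^2$, and $\mathrm E^*[\#J\,|\xi_J|^2]\le\|\xi\|^2/n$. The Cauchy–Schwarz inequality now gives the first two bounds, with constant $\sqrt3(1+\sqrt2)<5$.

The third bound follows from $\mathrm E^*[\omega_t|y_{t-j}|^2]\le\bar\omega\|y\|^2/(n-1)$. □

**Proof of Lemma 3.** *Step 1.* The map $\psi_T$ is the gradient of a convex function, and it is the identity on the ball of radius $T$. Hence

$$h^\top\{\psi_T(x+h)-\psi_T(x)\}\ge|h|\min(|h|,T/2)\,\mathbf 1\{|x|\le T/2\}. \tag{8}$$

Summing over the sample, we get for every $x$

$$\#\{t:|z_t-x|\le T/2\}\,\min(|m(z)-x|,T/2)\le\Big|\sum_t\psi_T(z_t-x)\Big|. \tag{9}$$

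Let $\mathfrak t(z):=n^{-1}\sum_t\min(1,|z_t|/T)$. If $\mathfrak t(z)<1/4$, then (9) with $x=0$ gives $|m(z)|\le2\mathfrak t(z)T$, and so

$$\sigma(z)^2\le3\,\mathfrak t(z)T^2. \tag{10}$$

In the setting of (i), $\mathfrak t(z)\le\mathrm E\min(1,|\varepsilon_1|/T_0)+C/T_0+o_{\rm P}(1)$, which is as small as we wish for $T_0$ large. With (5), this proves the bound on $Q(z)$.

*Step 2.* Put $V=V(z)$, $y=V^{-1/2}z$, $H=D_\theta(u)V^{1/2}$, $s=Hy=z'-z$ and $\Gamma=\sum_ty_t^\circ y_t^{\circ\top}$.

The sequence $Hy-Hy^\circ$ differs from a constant sequence by $(\sum_{j\ge t}H_j\bar y)_t$, and $|\bar y|\le\sqrt{k/n}$. The mean of $Hy^\circ$ has norm at most $n^{-1}\sum_j|H_j|\sqrt{jk}$. Thus $\|s^\circ-Hy^\circ\|\le Cn^{-1/2}|H|_\rho$.

Let $\Gamma_{ij}:=\sum_ty^\circ_{t-i}y_{t-j}^{\circ\top}$. Lemma 2 gives $\mathrm E^*|\Gamma_{ij}|\le5k/\sqrt n$ for $i\ne j$, while $\mathrm E^*|\Gamma_{jj}-\Gamma|\le jk/n$. Therefore, uniformly in $H$,

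$$\|s^\circ\|^2=\sum_j\operatorname{tr}(H_j\Gamma H_j^\top)+O_{\rm P}(n^{-1/2})|H|_\rho^2.$$

Apply the law of large numbers to the terms with $|z_t-\mu|\le1$. With probability tending to one, $\sum_t(v^\top z_t-x)^2\ge cn(|v|^2+x^2)$ for all $v\in\mathbb R^k$ and $x\in\mathbb R$. Since

$$v^\top Vv\le n|v|^2+2nx^2+2\sum_t(v^\top z_t-x)^2,$$

this implies $\Gamma\succeq cI$. By Lemma 1(i), $\|s^\circ\|\ge c|u|_{\theta,z}$.

Put $h:=s-(m(z')-m(z))$ and $\Delta:=|u|_{\theta,z}+\sqrt n|m(z')-m(z)|$. As $\|h\|\ge\|s^\circ\|$ and $\|s\|\le C|u|_{\theta,z}$, we obtain $\|h\|\ge c\Delta$.

*Step 3.* Let $\omega_t:=\mathbf 1\{|z_t-m(z)|>T/2\}$, so that $\bar\omega\le4\sigma(z)^2/T^2$. By (4), $|h_t|\le C\Delta e_t(z)$. For $T_0$ large, Lemma 2 and (10) therefore give $\sum_t\omega_t|h_t|^2\le\|h\|^2/2$ for all $(\theta,u)$, with probability as close to one as we wish. Then (8) yields

$$\langle h,\psi(z')-\psi(z)\rangle\ge\tfrac12\|h\|\min(\|h\|,T/2)\ge c\Delta\min(\Delta,T).$$

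Both score sequences sum to zero, so the left side equals $\langle s,\psi(z')\rangle-\langle s,\psi(z)\rangle$. Now $s=D_\theta(u)z=-D_{\theta+u}(-u)z'$. By Lemma 1(i) and (ii), this difference is at most $C|u|_{\theta,z}\{Q(z')+Q(z)\}$. This proves (i).

*Step 4.* We have $\sup_\theta|Z_t(\theta)|\le C\sum_{j\ge0}\rho^{-j}|\varepsilon_{t-j}|$. The logarithmic moment makes the right side tight, uniformly in $t$. Hence $\sup_\theta\mathfrak t(Z(\theta))=o_{\rm P}(1)$ if $T\to\infty$. The three claims in (ii) follow from (10), (5) and (i), respectively. □

## A.2. Stability of the estimated likelihood.

From now on, $Y:=\varepsilon+bN$, and $g:=f*\kappa_b$ is the density of $Y_t$. Put $\ell:=\log g$ and $\ell_a:=\log(g+a)$. Every derivative of $\kappa$ is bounded by a multiple of $\kappa$. Hence, for each $j\ge1$,

$$|\nabla^jg|\le Cb^{-j}g,\qquad|\nabla^j\ell|+|\nabla^j\ell_a|\le Cb^{-j},\qquad|\nabla^j(\ell_a-\ell)|\le\frac{Cb^{-j}a}{g+a}. \tag{11}$$

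As $b\to0$, $\sqrt g\to\sqrt f$ in $L^2$. By the Cauchy–Schwarz inequality, $\|\nabla\sqrt g\|_{L^2}\le\|\nabla\sqrt f\|_{L^2}$. The convergence therefore holds in $W^{1,2}$. In particular,

$$\mathcal I_g:=-\mathrm E\nabla^2\ell(Y_1)=\mathrm E[\nabla\ell(Y_1)\nabla\ell(Y_1)^\top]$$

tends to the Fisher information of $f$, which is positive definite. Define

$$\Lambda_n(u):=\Lambda(u;\ell,\theta_0,Y,\varepsilon),\qquad\Upsilon_n(\nu):=\nu^\top\sum_t\nabla\ell(Y_t)-\frac n2\nu^\top\mathcal I_g\nu.$$

As a function of $\sqrt n\nu$, $e^{\Upsilon_n}$ is proportional to a Gaussian density with mean $O_{\rm P}(1)$ and covariance $\mathcal I_g^{-1}$.

**Lemma 4.** *Put $\lambda=T^4$. Let $\delta$ be a random sequence with $\|\delta\|\le\lambda$, such that the triples $(\varepsilon_t,N_t,\delta_t)$ are exchangeable. Then*

$$\Lambda(u;\tilde\ell,\theta,Y+\delta,z)=\Lambda_n(u)+o_{\rm P}(1), \tag{12}$$

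$$\sum_t\big[\ell(Y_t+(D_\theta(u)z)_t^\circ+\nu)-\ell(Y_t)\big]=\Lambda_n(u)+\Upsilon_n(\nu)+o_{\rm P}(1). \tag{13}$$

*Both hold uniformly over $|u|_n\le\lambda$, $|\theta-\theta_0|_n\le\lambda$, $\sqrt n|\nu|\le\lambda$, $z\in\{\varepsilon+\delta,Y+\delta\}$ and $\tilde\ell\in\{\ell\}\cup\{\hat\ell_{z'}:\|z'-\varepsilon\|\le\lambda\}$.*

**Proof.** *Step 1: the density estimator.* The Hilbert space $\mathcal H:=W^{k+3,2}(\mathbb R^k)$ is an algebra, and its norm controls derivatives up to order two uniformly. Let $\hat g_{z'}:=n^{-1}\sum_t\kappa_b(\cdot-z'_t)$. Then

$$\mathrm E\|\hat g_\varepsilon-g\|_{\mathcal H}^2\le\|\kappa_b\|^2_{\mathcal H}/n,\qquad \|\hat g_{z'}-\hat g_\varepsilon\|_{\mathcal H}\le\|\nabla\kappa_b\|_{\mathcal H}\,\lambda/\sqrt n.$$

Multiplication by $1/(g+a)$ has norm at most $Ca^{-1}b^{-k-3}$ on $\mathcal H$. Expand $\log\{1+(\hat g_{z'}-g)/(g+a)\}$ in the algebra and use (6). With probability tending to one, all the $\hat\ell_{z'}$ are of the form $\ell_a+\chi$ with $\|\chi\|_{\mathcal H}\le n^{-1/4}$.

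*Step 2: replacing $\tilde\ell$ by $\ell$, and $Y+\delta$ by $Y$.* Let $s':=D_\theta(u)z$. By (3), (4) and Lemma 1(iii), $|s_t'^\circ|\le C\lambda e_t(z)$ with probability tending to one. For smooth functions $\zeta_t$, put $\xi_t=\nabla\zeta_t(0)$ and $\omega_t=\sup_{|x|\le C\lambda}|\nabla^2\zeta_t(x)|$. Then

$$\Big|\sum_t[\zeta_t(s_t'^\circ)-\zeta_t(0)]\Big|\le|\langle\xi^\circ,s'\rangle|+C\lambda^2\sum_t\omega_te_t(z)^2.$$

If $\zeta_t$ is determined by the $t$th triple, Lemma 2 bounds this uniformly by $O_{\rm P}(\lambda n^{-1/2}\|\xi\|+\lambda^2\bar\omega)$. Three choices of $\zeta_t$ account for the replacement.

First, take $\zeta_t=(\ell_a-\ell)(Y_t+\cdot)$. By the logarithmic moment,

$$\mathrm P\{g(Y_1)<\sqrt a\}\le\mathrm P\{|Y_1|>a^{-1/(4k)}\}+Ca^{1/4}\le C/\log(1/a).$$

Outside that event, $a/g(Y_1+x)\le\sqrt a\,e^{C\lambda/b}\le a^{1/4}$ for $|x|\le C\lambda$. So (11) gives $\mathrm E|\xi_t|^2+\mathrm E\omega_t\le Cb^{-2}/\log(1/a)$.

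Second, take $\zeta_t=\ell_0(Y_t+\delta_t+\cdot)-\ell_0(Y_t+\cdot)$ with $\ell_0\in\{\ell,\ell_a\}$. Here $|\xi_t|+\omega_t\le Cb^{-3}|\delta_t|$.

Third, take $\zeta_t=\chi(Y_t+\delta_t+\cdot)$. Here $\omega_t\le Cn^{-1/4}$. For the linear term, apply Lemma 2 to the bounded functionals $\chi\mapsto\nabla\chi(Y_t+\delta_t)$, viewed as elements of $\mathcal H^k$. That term is $O_{\rm P}(\lambda n^{-1/4})$, uniformly in $\chi$.

By (6), all three contributions are $o_{\rm P}(1)$. Hence (12) follows from (13) with $\nu=0$.

*Step 3: proof of (13).* Put $y=V(\varepsilon)^{-1/2}\varepsilon$ and $s=(D_{\theta_0}(u)\varepsilon)^\circ$. By Lemma 1,

$$s'-D_{\theta_0}(u)\varepsilon=Hx,\qquad x_t:=n^{-1/2}(y_t,\ z_t-\varepsilon_t),\qquad |H|_\rho\le C\lambda^2.$$

We have $\|x\|=O_{\rm P}(b)$ and $\max_t|x_t|=O_{\rm P}(n^{-1/2}\log n)$. Thus $h:=(Hx)^\circ+\nu$ satisfies $\|h\|=O_{\rm P}(\lambda)$ and $\max_t|h_t|=O_{\rm P}(n^{-2/5})$. By Taylor's formula, the left side of (13) minus $\Lambda_n(u)$ equals

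$$\sum_th_t^\top\nabla\ell(Y_t)+\sum_th_t^\top\nabla^2\ell(Y_t)(s_t+h_t/2)+O\big(b^{-3}\max_t|h_t|\,(\|s\|^2+\|h\|^2)\big).$$

The remainder is $o_{\rm P}(1)$. By Lemma 2, the first sum is $\nu^\top\sum_t\nabla\ell(Y_t)+O_{\rm P}(\lambda^2b)$.

Each of $s$ and $h$ is a filtered version of $y$ or $x$, plus a constant of order $\lambda/\sqrt n$. By the first two bounds of Lemma 2, replacing $\nabla^2\ell(Y_t)$ by its sample mean changes the second sum by $O_{\rm P}(\lambda^4b^{-2}n^{-1/2}\log n)$. That mean is $-\mathcal I_g+O_{\rm P}(b^{-2}n^{-1/2})$. Finally, $s$ and $(Hx)^\circ$ sum to zero, so

$$\sum_th_t^\top\mathcal I_g(s_t+h_t/2)=\frac n2\nu^\top\mathcal I_g\nu+O_{\rm P}(\lambda^3b).$$

Condition (6) completes the proof. □

## A.3. An auxiliary Bayesian model.

Let $G$ be the random law with density proportional to $e^{\Lambda_n(u)}$ on $\{|u|_n\le2T\}$. We show that $G$ is, up to a small error, a true posterior.

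For a sequence $x$, let $\mathcal E(x):=\{(v,\mu):|v|_{\theta_0,x}^2+n|\mu|^2\le T^6\}$. Given $(\varepsilon,N)$, draw $(v,\mu)$ uniformly from $\mathcal E(Y)$. Put $\theta=\theta_0+v$, which is in $\Theta$ for large $n$, and

$$X^\dagger:=\Psi_\theta(Y+\mu),\qquad x^0:=\Psi_{\theta_0}^{-1}X^\dagger.$$

Let $G^\dagger$ be the conditional law of $v$ given $X^\dagger$, translated by minus the true $v$.

**Lemma 5.** *We have $\|x^0-Y\|\le CT^3$ and $\|G-G^\dagger\|_{\rm TV}=o_{\rm P}(1)$. Moreover, $G\{|u|_n>K_n\}=o_{\rm P}(1)$ whenever $K_n\to\infty$.*

**Proof.** The filters have unit Jacobian. So the conditional density of $(v,\mu)$ given $X^\dagger$, at a point $(v',\mu')$, is proportional to

$$\frac{\mathbf 1\{(v',\mu')\in\mathcal E(x)\}}{\operatorname{vol}\mathcal E(x)}\prod_tg(x_t),\qquad x:=\Psi_{\theta_0+v'}^{-1}X^\dagger-\mu'.$$

By (2),

$$x^0-x=\mu'+D_{\theta_0+v'}(-v')(x+\mu')=\mu'-D_{\theta_0}(v')x^0.$$

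By the first expression, Lemma 1 and (3), $\|x^0-x\|\le CT^3$ on the support. This holds in particular at the true point, where $x=Y$. The second expression then gives the same bound for all $(v',\mu')\in\mathcal E(Y)$.

By (3), the norms defining all these ellipsoids agree up to a factor $1+O(T^3/\sqrt n)$. Hence the volume factor is constant up to $1+o(1)$, and the support lies between $(1-1/T)\mathcal E(Y)$ and $2\mathcal E(Y)$. With probability tending to one, $(v,\mu)\in(1-2/T)\mathcal E(Y)$. The support then contains $(v,\mu)+T^{-1}\mathcal E(Y)$, an ellipsoid of radius $T^2$.

Put $z=Y+\mu$, $u=v'-v$ and $\nu=\mu-\mu'+\overline{D_\theta(u)z}$. This change of variables preserves volume, and $x=Y+(D_\theta(u)z)^\circ+\nu$. Since $\mathcal E(Y)$ is permutation invariant, Lemma 4 applies with $\delta_t\equiv\mu$. By (13), the conditional density is proportional on its support to

$$\exp\{\Lambda_n(u)+\Upsilon_n(\nu)+o_{\rm P}(1)\}.$$

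For $|u|_n\le2T$, the $\nu$-section of the support contains $\{\sqrt n|\nu|\le T\}$. Integrating out $\nu$ shows that $G^\dagger$, conditioned on $\{|u|_n\le2T\}$, is within $o_{\rm P}(1)$ of $G$.

It remains to prove that $G^\dagger$ is tight. Draw $(v',\mu')$ afresh from the conditional law. Then $z':=\Psi_{\theta_0+v'}^{-1}X^\dagger=z+D_\theta(u)z$ has the same distribution as $z$. Apply Lemma 3(i) with $2C_1\eta<1$ and with the *fixed* threshold $T_0$. With probability at least $1-2\eta$, its inequality holds and $Q(z),Q(z')\le\eta T_0$. This forces $|u|_{\theta,z}\le T_0$. Since $|u|_{\theta,z}=(1+o_{\rm P}(1))|u|_n$, the result follows. □

We shall use the following consequence of Lemma 5.

(∗) *A law with density proportional to $\exp\{\Lambda_n+o_{\rm P}(1)\}$, uniformly on a support lying between $\{|u|_n\le T/2\}$ and $\{|u|_n\le2T\}$, is within $o_{\rm P}(1)$ of $G$ in total variation.*

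## A.4. Comparison with the true likelihood.

For a sequence of shifts $s$, let

$$\mathcal L_f:=\prod_t\frac{f(\varepsilon_t+s_t)}{f(\varepsilon_t)},\qquad\mathcal L_g:=\prod_t\frac{g(Y_t+s_t)}{g(Y_t)}.$$

**Lemma 6.** *Let $s$ be predictable, with $\|s\|\le K$. Suppose that each pair $(\varepsilon_t,N_t)$ entering the products has its usual law and is independent of the past. Then*

$$\mathrm E|\mathcal L_f-\mathcal L_g|\le K\varpi(b),\qquad\mathrm E|\mathcal L_f-1|\le CK,$$

*where $\varpi$ depends only on $f$, and $\varpi(b)\to0$ as $b\to0$. For fixed $K$, all such $\mathcal L_f$ form a uniformly integrable family.*

**Proof.** For $s\in\mathbb R^k$, let $r_f(s)$ and $r_g(s)$ be the square roots of a single factor. We claim that

$$\varpi(b)^2:=4\sup_{s\ne0}|s|^{-2}\mathrm E\{r_g(s)-r_f(s)\}^2\to0.$$

The expectation is at most 2. It therefore suffices to consider sequences $b\to0$, $s_b\to s$, $s_b/|s_b|\to e$. Put $\phi_b:=\{\sqrt{g(\cdot+s_b)/g}-1\}/|s_b|$. Since $\sqrt g\to\sqrt f$ in $W^{1,2}$,

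$$\phi_b\sqrt g\to\int_0^1e^\top\nabla\sqrt f(\cdot+xs)\,dx=:\phi\sqrt f\qquad\text{in }L^2.$$

For bounded continuous $\chi$, it follows that

$$\mathrm E\{\phi_b(Y_1)-\chi(Y_1)\}^2\to\mathrm E\{\phi(\varepsilon_1)-\chi(\varepsilon_1)\}^2,$$

while $\chi(Y_1)\to\chi(\varepsilon_1)$ in mean square. Taking $\chi$ close to $\phi$ gives $\phi_b(Y_1)\to\phi(\varepsilon_1)$ in mean square. The variable $\{r_f(s_b)-1\}/|s_b|$ has the same limit, which proves the claim.

The conditional mean $\mathfrak a_t$ of $r_fr_g$ at time $t$ lies in $(0,1]$ and is at least $1-\varpi^2|s_t|^2/8$. The variable $\sqrt{\mathcal L_f\mathcal L_g}/\prod_t\mathfrak a_t$ has mean one. Hence $\mathrm E\sqrt{\mathcal L_f\mathcal L_g}\ge1-\varpi^2K^2/8$. As $\mathrm E\mathcal L_f=\mathrm E\mathcal L_g=1$, the first bound follows. The second is obtained in the same way from $\mathrm E\{r_f(s)-1\}^2\le C|s|^2$.

For fixed $b$, (11) gives $\mathrm Er_g(s)^4\le1+C_{b,K}|s|^2$ when $|s|\le K$. Thus $\mathcal L_g$ is bounded in $L^2$. Together with the first bound, this gives uniform integrability. □

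Now take $s=D_{\theta_0}(u)\varepsilon-\mu$, so that $\mathcal L_f$ is proportional to (7) at $(\theta_0+u,\mu)$. Write $\mathrm{av}_K$ for the Lebesgue average over $\{|u|_n^2+n|\mu|^2\le K^2\}$. This ellipsoid depends on the whole sample, so Lemma 6 does not apply directly.

**Lemma 7.** *For each $K>0$ and each $M_n\to\infty$,*

$$\mathrm{av}_K|\mathcal L_f-\mathcal L_g|=o_{\rm P}(1),\qquad\mathrm{av}_K(\mathcal L_f-M_n)^+=o_{\rm P}(1),\qquad1/\mathrm{av}_K\mathcal L_f=O_{\rm P}(1).$$

**Proof.** *Step 1: a few innovations determine $V=V(\varepsilon)$.* Fix $\eta\in(0,1)$ and $l\ge8k/\eta$. Constants below may depend on $\eta$, but not on $K$. Over positive definite matrices $P$, minimize the finite and coercive function

$$\frac nl\mathrm E\log(1+\varepsilon_1^\top P\varepsilon_1)+n\operatorname{tr}P-\log\det P.$$

This is a penalized form of the scatter functional of Kent and Tyler (1991). Let $W$ be the inverse of a minimizer, and $q(x):=x^\top W^{-1}x$. The first-order condition, and its trace against $W^{-1}$, give

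$$W=nI+\frac nl\mathrm E\frac{\varepsilon_1\varepsilon_1^\top}{1+q(\varepsilon_1)},\qquad n\,\mathrm E\frac{q(\varepsilon_1)}{1+q(\varepsilon_1)}\le kl. \tag{14}$$

The matrix $nI+l^{-1}\sum_t\varepsilon_t\varepsilon_t^\top/(1+q(\varepsilon_t))$ is dominated by $V$. After standardization by $W$, it has mean $I$ and total variance at most $k/l$. So $V\succeq W/2$ with probability at least $1-\eta/2$.

Let $O$ be the union of the unit lattice cubes $U$ that meet $\{q>4\}$. Let $O^+$ be the union of the concentric cubes $U^+$ of side 3. Since $W\succeq nI$, for large $n$

$$O^+\subset\{q>1\}\subset\{|x|>\sqrt n\},\qquad\mathrm P(\varepsilon_1\in O^+)\le2kl/n.$$

The *configuration* $\mathfrak c$ of the sample consists of the set $J=\{t:\varepsilon_t\in O\}$ and of the cubes $U_t\ni\varepsilon_t$, $t\in J$. Let $V_{\mathfrak c}:=W+\sum_Jo_to_t^\top$, where $o_t$ is the center of $U_t$.

By (14), $\mathrm E\sum_{t\notin J}q(\varepsilon_t)\le5kl$. By Lemma 2, $\mathrm E\sum_Je_t(\varepsilon)^2\le C/n$. Rounding to cube centers changes the sequence by $O(\sqrt n)$ in norm. Hence there is an event $\Omega_n$, of probability at least $1-\eta$, on which

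$$C^{-1}V_{\mathfrak c}\preceq V\preceq CV_{\mathfrak c},\qquad\max_{t\in J}e_t(\varepsilon)\le C/\sqrt n,\qquad\#J\le C.$$

*Step 2: summing over configurations.* On $\Omega_n$, for nonnegative integrands, $\mathrm{av}_K\le C\,\mathrm{av}_{\mathfrak c}$. Here $\mathrm{av}_{\mathfrak c}$ averages over the ellipsoid of radius $CK$ defined with $V_{\mathfrak c}$ in place of $V$. On that ellipsoid, still on $\Omega_n$, (4) gives

$$\|s\|\le CK,\qquad|s_t|\le CK/\sqrt n\quad(t\in J). \tag{15}$$

Fix $\mathfrak c$ and $(u,\mu)$. Set $s$ to zero from the first time at which (15) would fail. This is a predictable modification, and it has no effect when $\Omega_n$ occurs with configuration $\mathfrak c$. Split each product as $\mathcal L=\mathcal L'\mathcal L''$, over $t\notin J$ and $t\in J$ respectively.

The indicator of the configuration is at most $I_{\mathfrak c}:=\mathbf 1\{\varepsilon_t\in U_t,\ t\in J\}$. With $p(U):=\int_Uf$, the mean of $I_{\mathfrak c}$ is $p_{\mathfrak c}=\prod_Jp(U_t)$, and

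$$\sum_{\mathfrak c}p_{\mathfrak c}=(1+p(O))^n\le C.$$

Given $I_{\mathfrak c}=1$, the pairs $(\varepsilon_t,N_t)$ remain independent, and those with $t\notin J$ keep their law. So Lemma 6 applies to $\mathcal L_f'$ and $\mathcal L_g'$. Averaging over $(u,\mu)$ and summing over $\mathfrak c$, we find that the expectations on $\Omega_n$ of

$$\mathrm{av}_K|\mathcal L_f'-\mathcal L_g'|,\qquad\mathrm{av}_K(\mathcal L_f'-M_n)^+,\qquad\mathrm{av}_K|\mathcal L_f'-1| \tag{16}$$

are $o(1)$, $o(1)$ and at most $CK$, respectively.

*Step 3: the omitted factors.* By (11) and (15), $\log\mathcal L_g''=O(b^{-1}n^{-1/2})$ uniformly on $\Omega_n$. For $f$, put

$$p'(U):=\sup_{|s|\le CK/\sqrt n}\int_U|f(x+s)-f(x)|\,dx\le\frac{CK}{\sqrt n}\int_{U^+}|\nabla f|.$$

By the Cauchy–Schwarz inequality,

$$\sum_{U\subset O}p'(U)\le\frac{CK}{\sqrt n}\,p(O^+)^{1/2}\Big(\int_{|x|>\sqrt n}|\nabla\sqrt f|^2\Big)^{1/2}=o(1/n).$$

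Use $|\prod_tx_t-1|\le\prod_t(1+|x_t-1|)-1$ and condition successively. This gives

$$\mathrm E[I_{\mathfrak c}\,\mathcal L_f'\,|\mathcal L_f''-1|]\le\prod_J\{p(U_t)+p'(U_t)\}-p_{\mathfrak c}.$$

The sum of the right side over $\mathfrak c$ is $(1+p(O)+o(1/n))^n-(1+p(O))^n$, which tends to zero. So, on $\Omega_n$, the primes in (16) may be dropped at the cost of $o_{\rm P}(1)$. As $\eta$ is arbitrary, the first two claims follow.

For $K'\le K$ small enough, the third bound gives $\mathrm{av}_{K'}\mathcal L_f\ge1/2$ with probability at least $1-2\eta$, for large $n$. Since $\mathrm{av}_K\mathcal L_f\ge(K'/K)^{d+k}\mathrm{av}_{K'}\mathcal L_f$, the last claim follows too. □

## A.5. Proofs of Propositions 1 and 2.

**Proof of Proposition 1.** (i) Write $s(u):=D_{\theta_0}(u)\varepsilon$, and let $\theta=\theta_0+v\in\mathcal C_n$. By (2),

$$Z(\theta)+bN+(D_\theta(u)Z(\theta))^\circ=Y+s(u+v)^\circ+\overline{s(v)}.$$

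Also $\hat\ell_{Z(\theta)}(\cdot+\overline{s(v)})=\hat\ell_{z'}$, with $z'=\varepsilon+s(v)^\circ$. Hence $\hat\Lambda_{\theta,Z(\theta),N}(u)$ equals $\Lambda(u+v;\hat\ell_{z'},\theta_0,Y,\varepsilon)$, up to a term free of $u$.

By Lemma 3(ii), $|v|_n=o_{\rm P}(T)$ uniformly. By (3) and Lemma 1(iii), $|u|_{\theta,Z(\theta)}=(1+o_{\rm P}(1))|u|_n$. So (12) and (∗) give

$$\sup_{\theta\in\mathcal C_n}\|\hat\Pi_{\theta,Z(\theta),N}-(\theta_0+G)\|_{\rm TV}=o_{\rm P}(1), \tag{17}$$

where $\theta_0+G$ is the translate of $G$. Part (i) now follows from Lemma 5.

(ii) By (13), $\log\mathcal L_g=\Lambda_n(u)+\Upsilon_n(\nu)+o_{\rm P}(1)$, with $\nu=\overline{s(u)}-\mu$. Let $\bar G$ be the law of $(u,\mu)$ when $u\sim G$ and, independently, $\nu$ has density proportional to $e^{\Upsilon_n}$. By Lemma 7, $\mathcal L_f$ normalized on the ellipsoid of radius $K$ is within $o_{\rm P}(1)$ of $\bar G$ conditioned on that ellipsoid. We have $\sqrt n|\mu|\le\sqrt n|\nu|+C|u|_n$. So, by Lemma 5, the expected $\bar G$-mass outside the ellipsoid vanishes as $n\to\infty$ and then $K\to\infty$. With (17), this proves (ii).

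(iii) The integral is the total variation distance between two laws of $(X,N,\theta)$. In one, $\theta$ is the true value; in the other, it is drawn from $\hat\Pi$. Both laws are linear in $w$, so we may assume that $w$ is continuous with compact support.

Draw $(\theta,\mu)$ from $w$, then the data, then $(\theta',\mu')$ from the posterior. The residuals $z=Z(\theta)$ and $z'=Z(\theta')$ have the same law. As in Lemma 5, Lemma 3(i) with a large fixed threshold $T_0$ shows that, with probability close to one,

$$|\theta'-\theta|_{\theta,z}+\sqrt n|m(z')-m(z)|\le T_0.$$

Both $z-\mu$ and $z'-\mu'$ are i.i.d. samples from $f$. Let $m_f$ solve $\mathrm E\psi_{T_0}(\varepsilon_1-m_f)=0$ under $f$. By (9) and positivity of $f$, both $m(z)-\mu$ and $m(z')-\mu'$ equal $m_f+O_{\rm P}(n^{-1/2})$.

Hence the expected posterior mass outside the ellipsoid of radius $K$ about the true value vanishes as $n\to\infty$ and then $K\to\infty$. On that ellipsoid, $w$ is constant up to a factor $1+o(1)$, whenever $w(\theta,\mu)>0$. Apply (ii) to each $(\theta,f(\cdot-\mu))$ and use dominated convergence. □

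**Lemma 8.** (i) *If $\Pi$ is absolutely continuous and $\theta\sim\Pi$, then $p(\Pi,R\theta)$ is uniform.*

(ii) *If $\eta_n\to0$, then $\sup_\tau|p(G',\tau)-p(G,\tau)|=o_{\rm P}(1)$, uniformly over $\|G'-G\|_{\rm TV}\le\eta_n$.*

**Proof.** (i) We must show that $\mathrm{dep}_\Pi(R\theta)$ has no atom. The sets $\{\mathrm{dep}_\Pi\ge x\}$ and $\{\mathrm{dep}_\Pi>x\}$ are convex, so their boundaries are null. An atom at $x$ would thus produce an interior point $\tau$ of $\{\mathrm{dep}_\Pi=x\}$ which is a Lebesgue point, with positive value, of the density of $R\theta$. Some halfspace with $\tau$ on its boundary has mass exactly $x$. Shrinking it slightly reduces its mass, so that points near $\tau$ have depth below $x$. This is a contradiction.

(ii) The difference is at most $\eta_n+\omega_G(2\eta_n)$, where

$$\omega_G(\eta):=\sup_xG\{|\mathrm{dep}_G(Ru)-x|\le\eta\}.$$

By affine invariance, we may use coordinates in which $|\cdot|_n$ is the standard norm and $R$ projects onto the first $r$ coordinates. Lemma 7 and the proof of Proposition 1(ii) show the following. For each $\eta>0$ there is $M$ such that, for large $n$ and with probability at least $1-\eta$, $G$ dominates a measure of mass at least $1-\eta$ which is supported by the ball of radius $M$ and has density at most $M$.

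Hence the laws of $G$ are tight for the weak topology, and every subsequential limit $G_\infty$ is almost surely absolutely continuous. Pass to an almost surely convergent representation. Weak convergence to an absolutely continuous law is uniform over convex sets [Ranga Rao (1962)]. So the depth functions converge uniformly, and $\limsup\omega_G(2\eta_n)\le\omega_{G_\infty}(\eta)$ for every $\eta>0$. By (i), the right side tends to zero with $\eta$. □

**Proof of Proposition 2.** (i) Condition on the unordered pairs $(\varepsilon_t,N_t)$, which fixes $\beta=\beta(\varepsilon)$. Rejection requires $\beta\le\alpha$, and also $\theta_0\notin\mathcal C_n$ or $p^*(\theta_0)\le\alpha-\beta$. By (5) and the validity of permutation $p$-values, these two events have conditional probabilities at most $\beta$ and $\alpha-\beta$.

(ii) *Step 1: the permutation law of $p(G,0)$ is asymptotically uniform.* Let $\chi$ be Lipschitz, with $\int_0^1\chi=0$. Put $\Phi:=\mathrm E^*\chi(p(G,0))$, where the pairs $(\varepsilon_t,N_t)$ are permuted. By exchangeability,

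$$\mathrm E\Phi^2=\mathrm E[\Phi\,\chi(p(G,0))].$$

We work in the model of Section A.3. By Lemma 8(i), $p(G^\dagger,0)$ is uniform and independent of $X^\dagger$. By Lemmas 5 and 8(ii), it equals $p(G,0)+o_{\rm P}(1)$.

Let $G^0$ have density proportional to $\exp\Lambda(u;\ell,\theta_0,x^0,x^0)$ on $\{|u|_{\theta_0,x^0}\le T\}$. Put $\delta=x^0-Y$, and apply an independent uniform permutation to the triples $(\varepsilon_t,N_t,\delta_t)$. The permuted array satisfies the assumptions of Lemma 4. By (12) and (∗), the versions of $G^0$ and $G$ computed from it are within $o_{\rm P}(1)$ of each other. Hence $\Phi=\Phi^0+o_{\rm P}(1)$, where $\Phi^0:=\mathrm E^*\chi(p(G^0,0))$ is a function of $X^\dagger$. Therefore

$$\mathrm E\Phi^2=\mathrm E[\Phi^0\chi(p(G^\dagger,0))]+o(1)=o(1).$$

*Step 2: uniformity in the nuisance parameters.* Let $\theta^*$ be any selection from $\mathcal C_n$ depending on $(X,N)$, and put $\delta=Z(\theta^*)-\varepsilon$. By Lemma 3(ii), $\|\delta\|\le T$ outside an event of vanishing probability, on which we set $\delta=0$.

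Permute the triples at random as before. By (12) and (∗), the law $\hat\Pi_{\theta^*,\varepsilon+\delta,N}$ computed from the permuted array, and translated by $-\theta^*$, is within $o_{\rm P}(1)$ of the permuted version of $G$. By Lemma 8(ii) and Step 1, the permutation distribution function of $S$ at $\theta^*$ converges uniformly, in probability, to the uniform one. With (17), this gives

$$p^*(\theta^*)=S(\theta^*,Z(\theta^*),N)+o_{\rm P}(1)=p(\hat\Pi,R\theta^*)+o_{\rm P}(1).$$

The selection is arbitrary, so this holds uniformly over $\mathcal C_n$. Since $\sup_\theta\beta(Z(\theta))=o_{\rm P}(1)$, we obtain $\sup_\tau|\hat p(\tau)-p(\hat\Pi,\tau)|=o_{\rm P}(1)$.

In particular, $\hat p(R\theta_0)=p(G,0)+o_{\rm P}(1)$ is asymptotically uniform. The last assertion follows from Proposition 1, (17), Lemma 8(ii) and dominated convergence. □

## A.6. Proof of Proposition 3.

The unordered sample is sufficient and complete for the family of all densities [Bell, Blackwell and Breiman (1960)]. Hence a distribution-free test $\phi$ satisfies $\mathrm E^*\phi=\alpha$ almost surely.

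(i) Take $s=Z(\theta_0+u_n)-Z(\theta_0)$, so that $\mathcal L_f$ is the likelihood ratio. By (4) and Lemma 1(iii), $\|s\|=O_{\rm P}(1)$ under both the null and the alternative. Stop $s$ before its norm exceeds $K$, apply Lemma 6, and let $K\to\infty$. This shows that $\mathcal L_f$ is uniformly integrable and that $\mathcal L_f-\mathcal L_g=o_{\rm P}(1)$.

Under the null, $\bar s=\nu_0+O_{\rm P}(1/n)$, where $\nu_0:=\sum_jD_{\theta_0}(u_n)_j\,\bar\varepsilon$. So Lemma 4 gives

$$\mathcal L_f=\tilde{\mathcal L}+o_{\rm P}(1),\qquad \tilde{\mathcal L}:=\exp\{\hat\Lambda_{\theta_0,\varepsilon,N}(u_n)+\Upsilon_n(\nu_0)\}.$$

The term $\Upsilon_n(\nu_0)$ is permutation invariant. For each $M$, our test therefore maximizes $\mathrm E[\phi\min(\tilde{\mathcal L},M)]$ subject to $\mathrm E^*\phi=\alpha$. Let $n\to\infty$ and then $M\to\infty$, using uniform integrability.

(ii) Here $s_t=-X_{t-1}/c_n$. By Karamata's theorem, $\|s\|=O_{\rm P}(1)$ under both hypotheses. As in (i), $\mathcal L_f$ is uniformly integrable, with mean one.

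The affinity $\mathfrak a(s):=\int\sqrt{f(x)f(x+s)}\,dx$ is at most one, and at most $1-c$ for $|s|\ge1$. Under the null, $\max_t|s_t|\ge1$ with probability tending to $1-e^{-1}$. Since $\sqrt{\mathcal L_f}/\prod_t\mathfrak a(s_t)$ has mean one, $\mathcal L_f$ cannot tend to one in probability along any subsequence. By uniform integrability, there is $\alpha_0>0$ such that

$$\mathrm P(\mathcal L_f>1+\alpha_0)\ge\alpha_0\qquad\text{for large }n. \tag{18}$$

For $\eta\in(0,1)$, the event $\Omega_\eta:=\{\max_t|\varepsilon_t|\le\eta c_n\}$ has probability tending to $\exp(-\eta^{-\gamma})$. Given $\Omega_\eta$, the innovations are i.i.d. and $|s_t|\le1$. By Karamata's theorem, the conditional mean of $\|s\|^2$ is at most $C\eta^{2-\gamma}$ for large $n$.

Regular variation gives $\mathrm P(\eta c_n-1<|\varepsilon_1|\le\eta c_n+1)=o(1/n)$. So, under the conditional law and uniformly in $|s|\le1$,

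$$\mathrm Er_f(s)^2=1+o(1/n),\qquad\mathrm E\{r_f(s)-1\}^2\le C|s|^2.$$

Stop $s$ before $\|s\|^2$ exceeds $\eta^{1-\gamma/2}$. Stopping occurs with conditional probability at most $C\eta^{1-\gamma/2}$. The affinity argument of Lemma 6 bounds the conditional mean of $(\sqrt{\mathcal L_f}-1)^2$, for the stopped product, by $C\eta^{1-\gamma/2}+o(1)$. For $\eta$ small and $n$ large, therefore,

$$\mathrm P(\mathcal L_f>1+\alpha_0/2\mid\Omega_\eta)\le\alpha/2.$$

Let $\phi$ be distribution-free of size $\alpha<\alpha_0$. The event $\Omega_\eta$ is permutation invariant, so $\mathrm E(\phi\mid\Omega_\eta)=\alpha$. Together with (18), this gives

$$\mathrm E[\phi;\ \mathcal L_f\le1+\alpha_0/2]\ge\frac\alpha2\mathrm P(\Omega_\eta),\qquad\mathrm E[1-\phi;\ \mathcal L_f>1+\alpha_0]\ge\alpha_0-\alpha.$$

Move rejection probability $\min\{\alpha\mathrm P(\Omega_\eta)/2,\ \alpha_0-\alpha\}$ from the first set to the second. The size under $f$ is unchanged, and the power increases by at least $\alpha_0/2$ times that amount. This gain does not depend on $\phi$ and is bounded away from zero. □

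## REFERENCES

Andrews, B., Calder, M. and Davis, R. A. (2009). Maximum likelihood estimation for α-stable autoregressive processes. *Ann. Statist.* **37** 1946–1982.

Bell, C. B., Blackwell, D. and Breiman, L. (1960). On the completeness of order statistics. *Ann. Math. Statist.* **31** 794–797.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* **89** 1012–1016.

Cavaliere, G., Georgiev, I. and Taylor, A. M. R. (2016). Sieve-based inference for infinite-variance linear processes. *Ann. Statist.* **44** 1467–1494.

Cox, D. R. (1958). Some problems connected with statistical inference. *Ann. Math. Statist.* **29** 357–372.

Davis, R. A. (1996). Gauss–Newton and M-estimation for ARMA processes with infinite variance. *Stochastic Process. Appl.* **63** 75–95.

Davis, R. A., Knight, K. and Liu, J. (1992). M-estimation for autoregressions with infinite variance. *Stochastic Process. Appl.* **40** 145–180.

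Davis, R. A. and Resnick, S. (1986). Limit theory for the sample covariance and correlation functions of moving averages. *Ann. Statist.* **14** 533–558.

Davis, R. A. and Wu, W. (1997). Bootstrapping M-estimates in regression and autoregression with infinite variance. *Statist. Sinica* **7** 1135–1154.

Drost, F. C., Klaassen, C. A. J. and Werker, B. J. M. (1997). Adaptive estimation in time-series models. *Ann. Statist.* **25** 786–817.

Dufour, J.-M. (1990). Exact tests and confidence sets in linear regressions with autocorrelated errors. *Econometrica* **58** 475–494.

Gupta, S., Lee, J. C. H., Price, E. and Valiant, P. (2022). Finite-sample maximum likelihood estimation of location. *Adv. Neural Inf. Process. Syst.* **35**.

Hallin, M., La Vecchia, D. and Liu, H. (2022). Center-outward R-estimation for semiparametric VARMA models. *J. Amer. Statist. Assoc.* **117** 925–938.

Hallin, M., La Vecchia, D. and Liu, H. (2023). Rank-based testing for semiparametric VAR models: A measure transportation approach. *Bernoulli* **29** 229–273.

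Hallin, M. and Liu, H. (2022). Center-outward rank- and sign-based VARMA portmanteau tests: Chitturi, Hosking, and Li–McLeod revisited. arXiv:2208.12143.

Hallin, M. and Paindaveine, D. (2004). Rank-based optimal tests of the adequacy of an elliptic VARMA model. *Ann. Statist.* **32** 2642–2678.

Hallin, M., Werker, B. J. M. and Zhou, B. (2026). Maximal ancillarity, semiparametric efficiency, and the elimination of nuisances. arXiv:2603.07273.

Hannan, E. J. (1969). The identification of vector mixed autoregressive-moving average systems. *Biometrika* **56** 223–225.

Ho, Y. H. S. and Lee, S. M. S. (2008). Nonparametric conditional inference for regression coefficients with application to configural polysampling. *Statist. Sinica* **18**. arXiv:0710.5675.

Kent, J. T. and Tyler, D. E. (1991). Redescending M-estimates of multivariate location and scatter. *Ann. Statist.* **19** 2102–2119.

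Koul, H. L. and Pflug, G. Ch. (1990). Weakly adaptive estimators in explosive autoregression. *Ann. Statist.* **18** 939–960.

Kreiss, J.-P. (1987). On adaptive estimation in stationary ARMA processes. *Ann. Statist.* **15** 112–133.

Ling, S. (2005). Self-weighted least absolute deviation estimation for infinite variance autoregressive models. *J. Roy. Statist. Soc. Ser. B* **67** 381–393.

Liu, R. Y. and Singh, K. (1997). Notions of limiting P values based on data depth and bootstrap. *J. Amer. Statist. Assoc.* **92** 266–277.

Pitman, E. J. G. (1939). The estimation of the location and scale parameters of a continuous population of any given form. *Biometrika* **30** 391–421.

Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. *Ann. Math. Statist.* **33** 659–680.

Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. *Ann. Statist.* **3** 267–284.
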